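# A short proof of Culter's theorem, with a uniform bound on the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culter's theorem says that the outer billiard about a convex polygon has periodic trajectories of rotation number 1 arbitrarily far from the table. We give a self-contained proof that writes the trajectory down by a formula and verifies it with two inequalities. It uses no description of the dynamics at infinity and no perturbation argument, and it allows parallel sides. The same proof shows that every convex $n$-gon has a periodic outer billiard orbit of period at most $4(2n)^n$.

## 1. Introduction

Let $P$ be a compact convex polygon with nonempty interior. The *outer billiard map* is $T(x)=2a-x$, where $a$ is the vertex such that $P\setminus\{a\}$ lies strictly to the left of the line directed from $x$ to $a$. If there is no such vertex, $T(x)$ is undefined.

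Joining the consecutive points of a periodic orbit of $T^2$ gives a closed polygonal line, called a *periodic trajectory*. Its *rotation number* is the number of clockwise turns it makes about $P$.

**Theorem 1 (Culter).** *For every convex polygon $P$ and every compact set $K$, the map $T^2$ has a periodic trajectory that is disjoint from $K$ and has rotation number $1$.*

### Previous work

Culter's proof was published by Tabachnikov [6], who assumes for ease of exposition that $P$ has no parallel sides. It is the simplest earlier proof I know, and it has four ingredients.

1. The asymptotic theory of outer billiards, quoted from the literature, says that distant orbits of $T^2$ approximately follow the dilates of a closed polygon $R$.
2. Far from $P$, the discontinuities of $T^2$ are described by a system of strips. This gives a criterion for a large polygon to be a trajectory.
3. An $\varepsilon$–$\delta$ argument shows that a suitable perturbation of a large dilate of $R$ meets the criterion, provided the times spent on the sides of the dilate are close enough to integers.
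4. Recurrence of a linear flow on a torus supplies such dilates.

Park [2] recently extended the existence of periodic orbits to refractive outer billiards, using the necklace construction of Gutkin and Simányi [1]. Schwartz [4] extended the strip description to the whole plane, for polygons without parallel sides, by a much longer argument.

### What is new

The proof below dispenses with ingredients 1–3. Two elementary observations take their place.

* **An exact lemma.** One whole side of the trajectory is verified directly from the definition of $T$, by two inequalities that hold at every distance from $P$. We never determine the discontinuities of $T^2$.
* **A formula for the corners.** The rounding errors are used as the weights of a convex combination of points of $P$. The resulting polygon, given in (6), is automatically closed and satisfies the hypothesis of the lemma.

Parallel sides need no separate treatment. Moreover, the conditions "far enough" and "close enough" in [6], which depend on $P$, are replaced by the single condition that the absolute rounding errors sum to less than $1$. This gives the following strengthening, which to my knowledge is new.

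**Theorem 2.** *Suppose the sides of $P$ have $m$ distinct directions. For every integer $L\ge1$ there is an integer $k$ with $L\le k\le(2m)^mL$ such that $T^{4k}$ is the identity on the interior of a homothetic copy of $P$. In particular, every convex $n$-gon has a periodic outer billiard orbit of period at most $4(2n)^n$.*

For inner billiards there is no such bound, even for triangles [3].

### What is borrowed

The idea of rounding the times simultaneously to integers is Culter's, and our trajectories are of the same kind as his. We do the rounding by Dirichlet's pigeonhole argument. The cones $C_i$, vectors $v_i$ and times $t_i$ below appear in [1]. Our normalization of the vectors $r_i$ is suggested by the known description of $R$ in terms of the width of the table; see [5]. No result from these papers is used in the proofs.

## 2. Notation

Write $[y,z]=y_2z_1-y_1z_2$. This is positive exactly when $z$ points to the right of $y$. The definition of $T$ then reads:

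$$T(x)=2a-x\quad\text{if $a$ is the unique minimum point of $[x-a,\,\cdot\,]$ on $P$.}\tag{1}$$

Let the sides of $P$ have $m\ge2$ distinct directions. There are $2m$ vectors $r$ that are parallel to a side and satisfy

$$\max_P\,[r,\cdot\,]-\min_P\,[r,\cdot\,]=1 .$$

Label them $r_i$ in clockwise order, with indices modulo $2m$, so that $r_{i+m}=-r_i$. Put

$$t_i=[r_i,r_{i+1}]>0,\qquad C_i=\{w:\ [r_i,w]>0>[r_{i+1},w]\}.$$

Thus $C_i$ is the open cone between $r_i$ and $r_{i+1}$.

No $w\in C_i$ is parallel to a side, so $[w,\cdot\,]$ has a unique minimum point $a_i$ and a unique maximum point $b_i$ on $P$. These vertices are locally constant in $w$, hence the same throughout $C_i$. Put $v_i=b_i-a_i$. Replacing $i$ by $i+m$ interchanges $a_i$ and $b_i$ and preserves $t_i$. By (1),

$$T(a_i+w)=a_i-w,\qquad T(b_i-w)=b_i+w\qquad(w\in C_i).\tag{2}$$

By continuity, $a_i$ and $b_i$ still minimize and maximize $[w,\cdot\,]$ when $w=r_i$ or $w=r_{i+1}$. This gives the first of the relations

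$$[r_i,v_i]=[r_{i+1},v_i]=1,\qquad r_{i+1}-r_i=t_iv_i.\tag{3}$$

The second follows because the independent linear functions $[r_i,\cdot\,]$ and $[r_{i+1},\cdot\,]$ take the value $t_i$ on both of its sides.

## 3. The proofs

**Lemma.** *Let $x=qr_i+u$ and $x'=qr_{i+1}+u'$, where $q$ is real and $u,u'$ are interior points of $P$. Suppose that $x'-x=2pv_i$ for an integer $p\ge0$. Then $T^2$ carries $x$ to $x'$ in $p$ equal steps $2v_i$.*

*Proof.* Write $a,b,v$ for $a_i,b_i,v_i$. For $0\le j\le 2p-1$ put

$$w_j=x-a+jv=x'-b-(2p-1-j)v.$$

A nonzero linear function has no extremum at an interior point. Hence, by (3),

$$[r_i,w_j]=[r_i,u-a]+j>0,\qquad [r_{i+1},w_j]=[r_{i+1},u'-b]-(2p-1-j)<0 .$$

So every $w_j$ lies in $C_i$. For $j=0,2,\dots,2p-2$, formula (2) now gives

$$x+jv=a+w_j\ \overset{T}{\longmapsto}\ a-w_j=b-w_{j+1}\ \overset{T}{\longmapsto}\ b+w_{j+1}=x+(j+2)v.\qquad\square$$

**Proof of Theorem 1.**

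*Step 1: rounding.* Fix any $q_0>0$. Divide $[0,2)^m$ into $(2m)^m$ half-open cubes of side $1/m$. Two of the points

$$hq_0(t_1,\dots,t_m)\bmod 2,\qquad h=0,1,\dots,(2m)^m,$$

lie in the same cube. Subtracting them, we obtain a number

$$q=hq_0,\qquad h\in\{1,\dots,(2m)^m\},\tag{4}$$

and integers $p_i=p_{i+m}$ such that the errors $\varepsilon_i=2p_i-qt_i$ satisfy $|\varepsilon_i|<1/m$. Since $qt_i>0$, we have $p_i\ge0$. Also $\varepsilon_{i+m}=\varepsilon_i$, and

$$\lambda:=1-|\varepsilon_1|-\dots-|\varepsilon_m|>0.\tag{5}$$

*Step 2: the orbit.* Let $c_j=a_j$ if $\varepsilon_j\ge0$, and $c_j=b_j$ otherwise. In both cases $|\varepsilon_j|(c_{j+m}-c_j)=\varepsilon_jv_j$. Choose any interior point $o$ of $P$ and define, for $i$ modulo $2m$,

$$\boxed{\ x_i=qr_i+u_i,\qquad u_i=\lambda o+\sum_{j=i}^{i+m-1}|\varepsilon_j|\,c_j\ }\tag{6}$$

By (5), $u_i$ is a convex combination of points of $P$ in which $o$ has positive weight. So $u_i$ is an interior point of $P$. By (3),

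$$x_{i+1}-x_i=qt_iv_i+|\varepsilon_i|(c_{i+m}-c_i)=(qt_i+\varepsilon_i)v_i=2p_iv_i .$$

By the Lemma, the $T^2$-orbit of $x_1$ runs along the closed polygon $x_1x_2\dots x_{2m}$ and returns to $x_1$ after $2(p_1+\dots+p_m)$ steps.

*Step 3: its position.* The closed polygon $R=r_1r_2\dots r_{2m}$ crosses the cones $C_i$ in order. So it winds once clockwise about the origin, and its distance $\rho$ from the origin is positive. Let $P\cup K$ lie in the disc $\{|z|\le M\}$, and take $q_0>2M/\rho$ in Step 1.

For $0\le s\le1$, consider the closed polygon with vertices $qr_i+su_i$. Each of its points has the form $qr+su$ with $r\in R$ and $u\in P$, so it has norm at least $q\rho-M>M$. These polygons deform $qR$ into our trajectory without meeting the disc. Hence the trajectory avoids $K$ and has rotation number $1$. $\square$

**Proof of Theorem 2.** Apply Steps 1 and 2 with $q_0=2L/(t_1+\dots+t_m)$, and put $k=p_1+\dots+p_m$. The integer $2k-2hL$ equals $\varepsilon_1+\dots+\varepsilon_m$, so it is zero by (5). Thus $k=hL$, and (4) gives $L\le k\le(2m)^mL$.

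By Step 2, $T^{4k}(x_1)=x_1$. As $o$ ranges over the interior of $P$, the point $x_1$ ranges over the interior of a translate of $\lambda P$. For the last assertion, take $L=1$ and use $m\le n$. $\square$

## 4. An example

Step 2 works for any $q>0$ and integers $p_i=p_{i+m}$ that satisfy (5), even close to the table. Take the trapezoid with vertices $A=(0,0)$, $B=(5,0)$, $C=(4,1)$, $D=(0,1)$. Here $m=3$, and with $q=10$ the data are as follows.

| $i$ | $r_i$ | $a_i$ | $b_i$ | $t_i$ | $p_i$ | $\varepsilon_i$ |
|---|---|---|---|---|---|---|
| 1 | $(0,\tfrac15)$ | $D$ | $B$ | $\tfrac15$ | $1$ | $0$ |
| 2 | $(1,0)$ | $C$ | $A$ | $\tfrac15$ | $1$ | $0$ |
| 3 | $(\tfrac15,-\tfrac15)$ | $B$ | $A$ | $\tfrac1{25}$ | $0$ | $-\tfrac25$ |

So $\lambda=\tfrac35$. With $o=(\tfrac53,\tfrac56)$, formula (6) gives

$$x_6=x_1=(1,\tfrac52),\qquad x_2=(11,\tfrac12),\qquad x_3=x_4=(3,-\tfrac32),\qquad x_5=(-7,\tfrac12).$$

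This is a 4-periodic orbit of $T^2$. The successive reflections are in $D,B,C,A,B,D,A,C$.
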